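# Survival and late extinction of a branching random walk among Bernoulli traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A branching random walk on $\mathbb Z^d$, $d\ge2$, starts in the infinite trap-free cluster of a Bernoulli trap field, and its particles are killed when they meet a trap. We first find the asymptotics of the survival probability as the mean number of offspring decreases to one. This probability is doubly exponentially small, and its logarithm, rescaled by the density of states of the killed walk, has a Weibull limit law. For binary branching, we then estimate the probability that the population dies after time $n$, or survives with less than its typical exponential growth rate. In almost every environment this probability is $\exp(-\Theta(n/\log^2n))$ when $d=2$, and it lies between two stretched exponentials when $d\ge3$.

*Keywords:* branching random walk, Bernoulli traps, survival probability, Lifshitz tail, lower deviations.

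*MSC:* 60J80, 60K37, 60F05, 60F10.

## 1. Introduction and main results

Let each site of $\mathbb Z^d$ be independently vacant with probability $p$ and a trap otherwise, and suppose that the vacant sites percolate. We run a branching random walk (BRW) from a site of the infinite vacant cluster and kill every particle that steps on a trap. For binary branching, Öz [19] proved that survival has probability strictly between zero and one, and that on survival the population size satisfies
$$\log N_n=n\log2-(k(d,p)+o(1))\,\frac{n}{(\log n)^{2/d}}\quad\text{a.s.}\tag{1.1}$$
These results leave two questions open. How likely is survival when the branching is barely supercritical? How likely is the population to stay far below (1.1), or to die late? For Galton–Watson processes the answers are classical. The survival probability vanishes linearly at the threshold, by Haldane's formula [16], and late extinction is exponentially unlikely. We show that traps change both answers.

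In both problems the difficulty comes from regions where the local population is almost exactly critical. In the first, such a region could amplify the flow of particles through it by an arbitrarily large factor, and we must show that this is rare. In the second, such regions decide the answer, and we must construct and classify them.

### 1.1. The model

**1. Bernoulli traps.** Fix $d\ge2$ and $p\in(p_d,1)$, where $p_d$ is the threshold for site percolation. Let $\mathbb P$ be the law of the environment $\omega$, and let $\mathcal C$ be the infinite vacant cluster. Put $\theta=\mathbb P(0\in\mathcal C)$ and $\mathbb P_0=\mathbb P(\,\cdot\mid0\in\mathcal C)$, with expectation $\mathbb E_0$.

**2. Branching random walk.** Fix $m\in(1,2]$. In each time step, every particle jumps to a uniformly chosen neighbor. If that site is a trap, the particle dies. Otherwise it splits in two with probability $m-1$ and remains single with probability $2-m$. The model of [19] is the case $m=2$. We write $P^\omega_x$ for the law of the process started from one particle at $x$, and $P^\omega=P^\omega_0$. Let $N_n$ be the population size, $T=\min\{n:N_n=0\}$, and $S=\{T=\infty\}$.

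**3. The killed walk.** Let $Q(x,y)=1/(2d)$ if $x$ and $y$ are vacant neighbors, and $Q(x,y)=0$ otherwise. The mean matrix of the BRW is $mQ$. For $A\subseteq\mathbb Z^d$, let $Q_A$ be the restriction of $Q$ to $A$ and put $\rho(A)=\|Q_A\|$. With $B_n=[-n,n]^d\cap\mathbb Z^d$, the integrated density of states on the infinite cluster is
$$I(m)=\lim_{n\to\infty}|B_n|^{-1}\,\#\{\text{eigenvalues of }mQ_{\mathcal C\cap B_n}\text{ greater than }1\}.$$
The count is additive up to boundary terms, so the limit exists a.s. and is deterministic; see also [23].

For $x,y\in\mathcal C$, let $e^{-D(x,y)}$ be the probability that a simple random walk from $x$ reaches $y$ before any trap. The cost $D(0,x)$ is asymptotic to a deterministic norm $\alpha(x)$, the Lyapunov norm (Theorem A below). Let $V$ be the volume of its unit ball.

### 1.2. General framework and related models

Our model is a BRW in a static i.i.d. environment. Recurrence and shape theorems for such processes were obtained in [7], and survival criteria in one dimension in [12].

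**Survival on the percolation cluster.** Bertacchi and Zucca [4] showed that restricting a continuous-time BRW to $\mathcal C$ leaves its local survival threshold unchanged. Chen, Gu and Zhao [6] proved, in discrete time with hard traps, that survival on $\mathcal C$ is possible for every offspring mean above one. Neither paper gives the asymptotics of the survival probability.

**Growth among obstacles.** Engländer [11] proved the analogue of (1.1), in probability, for branching Brownian motion among mild obstacles. The correction term comes from the survival asymptotics of a single walk [1, 22]. The geometry behind those asymptotics is studied in [9].

**Slowdown.** The scales $n/\log^2n$ and $n^{1/3}$ in Theorem 2 also govern the slowdown of certain one-dimensional random walks in random environment [8, 13]. In our planar model they arise because a vacant corridor of width one is exactly critical.

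### 1.3. Main results

Let $\omega_d$ be the volume of the Euclidean unit ball, and let $\lambda_d$ be the principal Dirichlet eigenvalue of $-\frac1{2d}\Delta$ on it. The constant in (1.1) is
$$k=k(d,p)=\lambda_d\big(\omega_d\log(1/p)/d\big)^{2/d}.$$

**Theorem 1 (Near-critical survival probability).** *The following hold as $m\downarrow1$.*

*(i) For every $t>0$,*
$$\mathbb P_0\Big(I(m)^{1/d}\log\frac1{P^\omega(S)}>t\Big)\longrightarrow e^{-Vt^d}.$$

*(ii) $\mathbb P_0$-almost surely,*
$$(m-1)^{d/2}\,\log\log\frac1{P^\omega(S)}\longrightarrow k^{d/2}.$$

*(iii) Both $(m-1)^{d/2}\log I(m)$ and $(m-1)^{d/2}\log\mathbb E_0[P^\omega(S)]$ converge to $-d\,k^{d/2}$.*

**Theorem 2 (Late extinction and lower deviations).** *Let $m=2$ and $0<a<\log2$. Let $\Delta_n$ denote either of the probabilities*
$$P^\omega(n<T<\infty),\qquad P^\omega\big(S\cap\{N_n\le e^{an}\}\big).$$
*There are constants $c,C>0$ and $\kappa_1,\kappa_2\in(0,1)$, depending on $d,p,a$, such that the following hold for $\mathbb P_0$-a.e. $\omega$ and all large $n$.*

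*(i) If $d=2$, then*
$$e^{-Cn/\log^2n}\le\Delta_n\le e^{-cn/\log^2n},\qquad e^{-Cn^{1/3}}\le\mathbb E_0\Delta_n\le e^{-cn^{1/3}}.$$

*(ii) If $d\ge3$, then*
$$e^{-n^{\kappa_2}}\le\Delta_n\le e^{-n^{\kappa_1}},\qquad n^{-C}\le\mathbb E_0\Delta_n\le n^{-c}.$$

**Remark.** The proof of Theorem 1 shows that $-\log P^\omega(S)$ is asymptotic to the $\alpha$-distance from the origin to the nearest region where the population can grow. Theorem 2 shows that the lower deviations in (1.1) are subexponential for every $p\in(p_d,1)$, and that they are more likely for $d\ge3$ than for $d=2$. We do not identify the constants in (i), and we do not prove that there is a limiting exponent in (ii).

### 1.4. Further notation and outline

We write $|x|$ for the sup norm, $B(x,r)$ for the lattice box of radius $r$ around $x$, and $d_{\mathcal C}$ for the graph distance in $\mathcal C$. Products of functions are pointwise, and $\|\cdot\|$ is the $\ell^2$ norm. A *Perron vector* of a finite vacant set $A$ is a nonnegative eigenvector of $Q_A$ with eigenvalue $\rho(A)$, extended by zero. Constants $c,C>0$ may change between lines. They depend on $d$, $p$ and parameters declared fixed.

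Section 2 contains the tools, and Section 3 describes the environment. The upper bounds are proved in Section 4 and the lower bounds in Section 5.

## 2. Preparations

### 2.1. Known results

We use the Harris and BK inequalities and two standard estimates for supercritical percolation. They are usually stated for bonds and have the same proofs for sites; see [15, Chapter 8] and [2, 14].

- **(P1)** The probability that $x\notin\mathcal C$ and a vacant path joins $x$ to the boundary of $B(x,n)$ is at most $Ce^{-cn}$.
- **(P2)** If $n\ge C|x-y|$, then $\mathbb P(x,y\in\mathcal C,\ d_{\mathcal C}(x,y)>n)\le Ce^{-cn}$.

The cost $D$ satisfies the triangle inequality, and $D\le d_{\mathcal C}\log(2d)$.

**Theorem A (Mourrat [17]).** *There is a deterministic norm $\alpha$ such that, $\mathbb P_0$-a.s., $D(0,x)/\alpha(x)\to1$ as $|x|\to\infty$ in $\mathcal C$.*

The version usually quoted for hard obstacles is weak convergence of the rescaled sets $\{D(0,\cdot)\le t\}$. The form above follows from it, because (P2) gives $D(x,y)\le C(|x-y|+\log|x|)$ for all large $x\in\mathcal C$ and all $y\in\mathcal C$.

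**Theorem B (Donsker and Varadhan [10]).** *If $R_n$ is the number of sites visited by simple random walk up to time $n$, then*
$$-\log\mathbf E\big[p^{R_n}\big]\sim\min_{r>0}\big\{\omega_dr^d\log(1/p)+\lambda_dn/r^2\big\}.$$

### 2.2. The generating function

Put $f(z)=mz-(m-1)z^2$ and $\Phi\psi=Q[f(\psi)]$. For $\psi$ with values in $[0,1]$, the branching property gives
$$\Phi^n\psi(x)=1-E^\omega_x\prod_{i=1}^{N_n}\big(1-\psi(X_i)\big),\tag{2.1}$$
where the $X_i$ are the positions at time $n$. On $[0,1]$, the function $f$ is concave and nondecreasing, it is nondecreasing in $m$, and $z\le f(z)\le mz$.

The functions $u_n(x)=\Phi^n1(x)=P_x^\omega(T>n)$ decrease to $u(x)=P_x^\omega(S)$. Thus $u=\Phi u$, and $u$ is nondecreasing in $m$. Moreover,
$$Qu\le u\le mQu,\qquad u(x)\ge e^{-D(x,y)}u(y).\tag{2.2}$$
The last inequality follows from the first by optional stopping.

**Lemma 1.** *Suppose $m\rho(A)\ge1+w$ with $0<w\le1$, and let $\phi$ be a Perron vector of $A$ with maximum $1$. Then $u\ge w\phi/2$.*

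*Proof.* Let $\psi=w\phi/2$. Since $f(z)\ge mz(1-z)$, we have $\Phi\psi\ge(1-w/2)(1+w)\psi\ge\psi$. Hence $u_n\ge\Phi^n\psi\ge\psi$ for all $n$. ∎

### 2.3. Principal eigenvalues

Set
$$\varepsilon=\log m,\qquad L=\exp\big((k/\varepsilon)^{d/2}\big),\qquad\ell=2\lceil\varepsilon^{-2d}\rceil.$$
As $\varepsilon\to0$, every power of $\ell$ is $L^{o(1)}$, while $\varepsilon\ell/\log L\to\infty$. Call $x$ *$\sigma$-deep* if $\rho(B(x,\ell))\ge e^{-\sigma\varepsilon}$.

**Lemma 2.** *For every set $A$,*
$$\rho(A)\le e^{\varepsilon^2}\sup_{x\in A}\rho(A\cap B(x,\ell)).$$
*In particular, $\rho(A)\le e^{-\sigma\varepsilon+\varepsilon^2}$ if $A$ contains no $\sigma$-deep site.*

*Proof.* Let $\phi\ge0$ have finite support in $A$, and put $\phi_z=\phi1_{B(z,\ell/2)}$. Counting the boxes that contain a given site or edge gives
$$\sum_z\|\phi_z\|^2=(\ell+1)^d\|\phi\|^2,\qquad\sum_z\langle\phi_z,Q\phi_z\rangle=\ell(\ell+1)^{d-1}\langle\phi,Q\phi\rangle.$$
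Each nonzero $\phi_z$ is supported in $A\cap B(x,\ell)$ for some $x\in A$, and $1+1/\ell\le e^{\varepsilon^2}$. ∎

**Lemma 3.** *Fix $\sigma>0$ and $\kappa>1$, and let $\varepsilon\to0$.*

*(i) $\mathbb P(0\text{ is }\sigma\text{-deep})\le L^{-d\sigma^{-d/2}+o(1)}$.*

*(ii) Let $O$ be the set of sites in the Euclidean ball of radius $\kappa(\lambda_d/\varepsilon)^{1/2}$ around $0$. The event $\{O\subseteq\mathcal C\}$ has probability at least $L^{-d\kappa^d+o(1)}$, and on it $m\rho(O)\ge1+c\varepsilon$.*

*Proof.* For even $n$, bounding the top eigenvalue by the trace gives
$$\mathbb P(0\text{ is }\sigma\text{-deep})\le e^{\sigma\varepsilon n}\,\mathbb E\operatorname{tr}Q_{B_\ell}^n\le e^{\sigma\varepsilon n}|B_\ell|\,\mathbf E[p^{R_n}].$$
Choose $n$ so that the minimizer in Theorem B is asymptotic to $r_*=(\lambda_d/(\sigma\varepsilon))^{1/2}$. Then $\sigma\varepsilon n\sim\lambda_dn/r_*^2$, and both sides are of order $r_*^d$. Part (i) follows because $\omega_dr_*^d\log(1/p)=d\sigma^{-d/2}\log L$.

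For (ii), the Harris inequality bounds the probability below by $\theta p^{|O|}$. When $O$ is vacant, convergence of the discrete Dirichlet eigenvalue gives $1-\rho(O)\sim\varepsilon/\kappa^2$. ∎

## 3. Typical environment

Section 3.1 prepares Theorem 1. Sections 3.2 and 3.3 prepare Theorem 2.

### 3.1. Sources

Throughout this subsection $\varepsilon$ is small. Fix $\delta\in(0,1/2)$, put $\gamma=\frac1{12}(\delta/3)^{d/2}$, and fix $0<\beta\le\gamma/10$. By Lemma 3 we can fix $\sigma>1$ such that
$$\varpi:=\mathbb P(0\text{ is }\sigma\text{-deep})\le L^{-d+\beta}.$$
We call $\sigma$-deep sites *deep*, and $(3/\delta)$-deep sites *semi-deep*. Put
$$h=\lceil L^\gamma\rceil,\qquad r=h^3,\qquad w=e^{-h^2}.$$

Let $W_z=\mathcal C\cap B(z,3r)$. Its local version $\widetilde W_z$ consists of the sites $y\in B(z,3r)$ joined to the boundary of $B(y,\ell)$ by a vacant path.

**Definition.** A deep site $z$ is *clean* if:

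- (C1) every deep site in $B(z,10r)$ lies in $B(z,2\ell)$;
- (C2) $mQ_{W_z}$ has at most one eigenvalue in $[1-w,\infty)$, and none in $[1-w,1+w]$;
- (C3) $\widetilde W_z=W_z$.

It is a *leader* if it is the lexicographically first deep site of $B(z,2\ell)$. A *source* is a leader $z$ with $m\rho(\widetilde W_z)>1+w$. Let $\iota=\mathbb P(0\text{ is a source})$.

The next lemma excludes nearly critical regions. As in [5], it uses monotonicity in place of a density for the potential. The bound on pivotal sites is the argument of O'Donnell and Servedio [18].

**Lemma 4.** $\mathbb P(0\text{ is deep and not clean})\le L^{-d-\gamma/3}$.

*Proof.* By (P1), condition (C3) fails with probability smaller than any power of $1/L$. By independence, $0$ is deep and violates (C1) with probability at most $Cr^d\varpi^2$.

Suppose $mQ_{W_0}$ has two eigenvalues at least $1-w$. Take an eigenvector $\psi$ for the second one, orthogonal to a Perron vector. Either $\psi$ changes sign, or its support is disjoint from that of the Perron vector. If it changes sign, then $mQ\psi_\pm\ge(1-w)\psi_\pm$. In both cases $W_0$ contains two disjoint sets with $m\rho\ge1-w$. By Lemma 2, two events of the form $\{y\text{ is deep}\}$, with $y\in B_{3r}$, then occur disjointly. By the BK inequality this has probability at most $Cr^{2d}\varpi^2\le L^{-d-1}$.

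It remains to treat the event that $0$ is deep, (C1) holds, and $|m\rho(W_0)-1|\le w$. Let $\phi$ be a Perron vector of $W_0$ with $\|\phi\|=1$, and put $J=B_{2\ell}$. Then
$$\rho(W_0)\le\rho(W_0\setminus J)+2\|\phi1_J\|.$$
Lemma 2 gives $\|\phi1_J\|\ge c\varepsilon$. Hence $\phi(y)\ge e^{-h}$ for some $y\in J\cap\mathcal C$.

Fix $y\in J$ and condition on the environment in $J$, which determines whether $0$ is deep. One at a time, reveal sites adjacent to the part of the vacant cluster of $y$ found so far. Stop after $h$ steps, or when no such site remains. Let $E$ be the set of sites revealed, and put
$$X=\sum_{x\in E}\big(1_{\{x\text{ vacant}\}}-p\big).$$
This is a stopped martingale, so $\mathbb EX^2\le h$. The event $\{x\in E\}$ does not depend on the state of $x$. For the increasing event $\mathcal A=\{m\rho(W_0)>1+w\}$ we therefore have
$$p(1-p)\,\mathbb E\,\#\{x\in E:x\text{ is pivotal for }\mathcal A\}=\mathbb E[X1_{\mathcal A}]\le\sqrt h.\tag{3.1}$$

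Now suppose that $y\in\mathcal C$, $\phi(y)\ge e^{-h}$ and $|m\rho(W_0)-1|\le w$. Then $|E|=h$. Each trap $x\in E$ has a neighbor $x'$ joined to $y$ by a path in $W_0$ of length at most $|J|+h\le2h$. Since $\phi\ge Q_{W_0}\phi$, we get $\phi(x')\ge e^{-Ch}$.

Make $x$ vacant and test the new operator on the span of $\phi$ and $1_{\{x\}}$. This shows that $\rho(W_0)$ increases by at least $\frac12(\phi(x')/2d)^2>2w$. So every trap in $E$ is pivotal.

There are $(1-p)h-X$ such traps. Chebyshev's inequality for $X$ and Markov's inequality in (3.1) bound the conditional probability of this situation by $Ch^{-1/2}$. Summing over $y$ gives the bound
$$C|J|\varpi h^{-1/2}\le L^{-d+\beta-\gamma/2+o(1)},$$
which suffices. ∎

Let $\Gamma$ be the set of deep sites $y$ such that all deep sites of $B(y,2\ell)$ are clean. By (C1), $\Gamma$ splits into *groups* of diameter at most $2\ell$. Each group is at distance more than $10r$ from all other deep sites and contains exactly one leader. By Lemma 4,
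$$\mathbb P(0\text{ is deep},\ 0\notin\Gamma)\le L^{-d-\gamma/4}.\tag{3.2}$$

**Proposition 1.** *We have $L^{-d-o(1)}\le\iota\le L^{-d+\beta}$ and $I(m)\sim\iota$. Consequently $\log I(m)\sim-d\log L$.*

*Proof.* Clearly $\iota\le\varpi$. On the event of Lemma 3(ii), the origin is deep. If also $0\in\Gamma$, the leader of its group is a source. Thus
$$|B_{2\ell}|\,\iota\ge L^{-d\kappa^d+o(1)}-L^{-d-\gamma/4}$$
for every $\kappa>1$, which gives the lower bound.

To compare $\iota$ with $I(m)$, remove from $\mathcal C\cap B_n$ all deep sites outside $\Gamma$ and all groups that come within $10r$ of the boundary. Call the remaining set $A$ and its set of deep sites $\Gamma'$. By interlacing, the eigenvalue count changes by at most the number of sites removed.

Lemma 2 gives $m\rho(A\setminus\Gamma')\le e^{-c\varepsilon}$. So the number of negative eigenvalues of $1-mQ_A$ equals that of its Schur complement on $\Gamma'$, namely
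$$F=1-\sum_{t\ge1}E_t.$$
Here $E_t(x,y)$ is $(m/2d)^t$ times the number of $t$-step paths from $x$ to $y$ with interior in $A\setminus\Gamma'$. We have $\|E_t\|\le Ce^{-c\varepsilon t}$.

For the leader $z$ of a retained group, let $F_z$ be the corresponding Schur complement of $1-mQ_{W_z}$. The series for $F$ and for $\bigoplus_zF_z$ agree in all terms with $t\le r$. Hence
$$\Big\|F-\bigoplus_zF_z\Big\|\le C\varepsilon^{-1}e^{-c\varepsilon r}<w.$$
On the other hand, $F_z^{-1}$ is a block of $(1-mQ_{W_z})^{-1}$, so $\|F_z^{-1}\|\le1/w$ by (C2). Therefore $F$ and $\bigoplus_zF_z$ have the same number of negative eigenvalues. By (C2) and (C3), this is the number of sources in retained groups.

The ergodic theorem and (3.2) now give $|I(m)-\iota|\le2L^{-d-\gamma/4}=o(\iota)$. The last assertion follows because $I(m)$ does not depend on $\beta$. ∎

Define $R=\min\{\alpha(z):z\text{ is a source}\}$ and $B^*=B(0,L^{1+\beta/d})$. Let $\mathcal G$ be the event that:

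- (G1) all deep sites of $B(0,2L^{1+\beta/d})$ are clean;
- (G2) each box $B(x,r)$ with $x\in B^*$ contains at most $\sqrt h$ semi-deep sites;
- (G3) $L^{1-2\beta}\le R\le L^{1+\beta/(2d)}$.

**Proposition 2.** *For every $t>0$, $\mathbb P_0(R>t\,I(m)^{-1/d})\to e^{-Vt^d}$. Moreover, $\mathbb P_0(\mathcal G^c)\le L^{-c}$.*

*Proof.* Whether $z$ is a source depends only on $B(z,4r)$. Distinct leaders are more than $2\ell$ apart, so two given sites are both sources with probability at most $\varpi^2$. The Chen–Stein bound [3, Theorem 1] gives, for every $A\subseteq B^*$,
$$\big|\mathbb P(A\text{ contains no source})-e^{-\iota|A|}\big|\le C|B^*|r^d\varpi^2\le1/L.$$

The same estimate holds under $\mathbb P_0$, with error $C/L$. Indeed, by (P1) we may replace $\{0\in\mathcal C\}$ by a connection to the boundary of $B_\ell$. That event is independent of the sources outside $B_{8r}$, and $B_{8r}$ contains a source with probability at most $Cr^d\varpi\le1/L$. Taking $A$ to be an $\alpha$-ball and using Proposition 1 proves the limit and the required estimate for (G3).

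By Lemma 4, (G1) fails with probability at most $CL^{\beta-\gamma/3}$. If (G2) fails at $x$, then $B(x,r)$ contains $j=\lceil1/\gamma\rceil$ semi-deep sites at mutual distances greater than $2\ell$. By Lemma 3 and independence, this has probability at most
$$\big(Cr^dL^{-12\gamma d+o(1)}\big)^j\le L^{-8d}.$$
A union bound over $x$ completes the proof. ∎

### 3.2. Oases

In this subsection and the next, $m=2$ and $a\in(0,\log2)$ is fixed. Fix $b\in(a,\log2)$ and an integer $\varrho\ge1$ so large that a vacant box of radius $\varrho$ has $2\rho>e^b$. Call $x$ an *oasis* if $B(x,\varrho)$ is vacant. For $x\in\mathcal C$, let $t(x)$ be the distance in $\mathcal C$ from $x$ to the nearest oasis. Lemma 1 and (2.2) give
$$u(x)\ge c\,(2d)^{-t(x)}.\tag{3.3}$$

**Lemma 5.** *(i) $\mathbb P(x\in\mathcal C,\ t(x)>n)\le Ce^{-cn}$.*

*(ii) There is a constant $M$ such that the following holds with probability at least $1-Ce^{-cr}$. Every path in $\mathcal C$ from $0$ to the outside of $B_r$ visits at least $cr$ sites with $t(x)\le M$ before it leaves $B_r$.*

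*Proof.* (i) Reveal the boxes $B(x,j(2\varrho+2))$, $j=1,2,\dots$, in turn. Suppose the vacant cluster of $x$ in the current box reaches the boundary at $y$, with outward direction $e$. The cube $B(y+(\varrho+1)e,\varrho)$ is adjacent to $y$, is unrevealed, and lies in the next box. It is vacant with a fixed positive probability. So, except with probability $Ce^{-cn}$, a site $x\in\mathcal C$ has an oasis of $\mathcal C$ within sup distance $n$. Apply (P2) and a union bound.

(ii) Tile $\mathbb Z^d$ by boxes of side $M\ge\varrho$. Call a tile bad if one of its sites is joined to distance $M$ by a vacant path but is not joined to an oasis by a vacant path of length at most $M$. By (P1) and (i), this has probability $\eta_M\le CM^de^{-cM}$. Tiles whose indices are congruent modulo $5$ are independent.

At most $C^j$ connected sets of $j$ tiles contain the tile of the origin. For each such set, the probability that at least half its tiles are bad is at most $2^j\eta_M^{j/(2\cdot5^d)}$. Choose $M$ large and take $j=\lfloor r/M\rfloor$. ∎

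### 3.3. Critical tubes

For $m=2$, the matrix $2Q$ is the adjacency matrix of the vacant sites divided by $d$. We need a thin infinite set $G$ with a positive adjacency eigenfunction of eigenvalue exactly $d$.

For $d=2$, take $G=\mathbb Z\times\{0\}$. For $d\ge3$ we construct an example whose eigenfunction decays exponentially. The idea of tuning a spectral radius by decorating a path goes back to Shearer [20].

Let $H\subset\mathbb Z^3$ consist of:

- the axis $\mathbb Z\times\{0\}^2$;
- for each even $i$, four *inner* sites $(i,\pm1,0),(i,0,\pm1)$ and four *outer* sites $(i,\pm2,0),(i,0,\pm2)$;
- the two *corners* $(0,1,1)$ and $(0,-1,-1)$.

Define $\phi$ on $H$ by the following table, in which $j\ge1$.

| first coordinate | axis | inner | outer | corner |
|---|---|---|---|---|
| $0$ | $1$ | $1/2$ | $1/6$ | $1/3$ |
| $\pm(2j-1)$ | $2^{-j}$ | | | |
| $\pm2j$ | $2^{-j}$ | $\frac38\,2^{-j}$ | $\frac18\,2^{-j}$ | |

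At every $x\in H$, the sum of $\phi$ over the neighbors of $x$ in $H$ equals $3\phi(x)$. In the plane $x_1=0$, the identities to check are
$$\tfrac12+\tfrac12+4\cdot\tfrac12=3,\qquad1+\tfrac16+\tfrac13=3\cdot\tfrac12,\qquad\tfrac12=3\cdot\tfrac16,\qquad\tfrac12+\tfrac12=3\cdot\tfrac13.$$
In the other planes, after division by $2^{-j}$, they are
$$2+1=3,\qquad1+\tfrac12+4\cdot\tfrac38=3,\qquad1+\tfrac18=3\cdot\tfrac38,\qquad\tfrac38=3\cdot\tfrac18.$$

Put $G=H\times\{0,1\}^{d-3}$, and let $\phi$ be constant in the last $d-3$ coordinates. Then $\phi$ has eigenvalue $d$ on $G$, and it is comparable to $2^{-|x_1|/2}$.

For any $d\ge2$ and large even $s$, let
$$\Pi_s=[-2s-2,2s+2]\times[-4,4]^{d-1},\qquad A_s=\{x\in G:|x_1|\le s\}.$$
We say there is an *$s$-tube at $0$* if the vacant sites of $\Pi_s$ are exactly its boundary sites and the sites of $G$. These sites form a connected set. Tubes at other locations are defined by translation.

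With probability at least $\theta$, some neighbor of $\Pi_s$ is joined to infinity outside $\Pi_s$. This event is independent of the sites of $\Pi_s$. Hence
$$\mathbb P(\text{there is an }s\text{-tube at }0\text{ and }0\in\mathcal C)\ge e^{-Cs}.\tag{3.4}$$

**Lemma 6.** *If there is an $s$-tube at $0$, then $u\le\mu_s$ on $A_s$ and $2\rho(A_s)\ge1-\mu_s$, where*
$$\mu_s=Cs^{-2}\quad(d=2),\qquad\mu_s=C2^{-s/4}\quad(d\ge3).$$

*Proof.* The vacant neighbors of a site of $A_{2s}$ are exactly its neighbors in $G$.

*The case $d=2$.* Here $2\rho(A_s)=\cos(\pi/(2s+2))$. To bound $u$ we use a barrier of Keller–Osserman type. Extend $f$ by the value $1$ on $[1,\infty)$, so that it remains concave and is subadditive. Let $y_i=9/(i+3)^2$. With $x=i+3$ and $i\ge1$,
$$y_{i-1}+y_{i+1}-2y_i=\frac{9(6x^2-2)}{x^2(x^2-1)^2}\le y_{i-1}y_{i+1}\le\tfrac12(y_{i-1}^2+y_{i+1}^2).$$
This says that $\frac14(f(y_{i-1})+f(y_{i+1}))\le y_i$. By subadditivity, $\bar u(j)=y_{2s+j}+y_{2s-j}$ satisfies the same inequality for $|j|<2s$. Also $\bar u(\pm2s)\ge1$.

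If the maximum $\kappa$ of $u/\bar u$ on $A_{2s}$ exceeded $1$, it would be attained at an interior site. That is impossible, since $u=\Phi u$ and $f(\kappa z)<\kappa f(z)$ for $z>0$. Thus $u\le\bar u\le18/s^2$ on $A_s$.

*The case $d\ge3$.* We have
$$2Qu-u=Q[u^2]\ge(Qu)^2\ge u^2/4.$$
Multiply by $\phi$ and sum over $A_{2s}$. The contributions of interior edges cancel, so
$$\frac14\sum_{A_{2s}}\phi u^2\le\frac1d\sum_{\substack{x\in A_{2s},\ y\in G\setminus A_{2s}\\x\sim y}}\big(\phi(x)u(y)-\phi(y)u(x)\big)\le C2^{-s}.$$
Since $\phi\ge c2^{-s/2}$ on $A_s$, this gives $u\le C2^{-s/4}$ there. The test function $\phi1_{A_s}$ gives $2\rho(A_s)\ge1-C2^{-s}$. ∎

## 4. Proof of the upper bounds

### 4.1. The survival probability

We use the parameters of Section 3.1. Call $x\in\mathcal C$ *safe* if $m\rho(\mathcal C\cap B(x,r))\le1-w$ and $B(x,r)$ contains at most $\sqrt h$ semi-deep sites.

For safe $x$, put $W=\mathcal C\cap B(x,r)$. For $y\in\mathcal C\setminus W$, let
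$$g(x,y)=\sum_\xi(m/2d)^{|\xi|}.$$
The sum is over paths $\xi$ from $x$ to $y$ that stay in $W$ until their last step, and $|\xi|$ is the length. Since $u\le mQu$ and $m\rho(W)<1$,
$$u(x)\le\sum_yg(x,y)u(y).\tag{4.1}$$
The next estimate says that branching gives almost no help in crossing a safe box.

**Proposition 3.** *For small $\varepsilon$ and every safe $x$,*
$$\sum_yg(x,y)\,e^{(1-\delta)D(x,y)}\le\tfrac12.$$

*Proof.* Let $Z$ be the set of semi-deep sites in $W$. Along a path $\xi$, erase the part between its first visit to $Z$ and its last visit to that same site, and repeat with the remainder. The result belongs to the set $\mathcal P$ of paths in the definition of $g(x,y)$ that visit each site of $Z$ at most once.

The total weight of the loops that can be inserted at $z$ is $(1-mQ_W)^{-1}(z,z)\le1/w$. Together with Hölder's inequality, this gives
$$g(x,y)\le w^{-\sqrt h}\Big(\sum_{\xi\in\mathcal P}(2d)^{-|\xi|}\Big)^{1-\delta}\Big(\sum_{\xi\in\mathcal P}\big(e^{\varepsilon/\delta}/2d\big)^{|\xi|}\Big)^{\delta}.\tag{4.2}$$
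The first sum is at most $e^{-D(x,y)}$.

Put $\chi=e^{2\varepsilon/\delta}$. Every path in $\mathcal P$ has length at least $r$, so the second sum is at most
$$e^{-\varepsilon r/\delta}\sum_{\xi\in\mathcal P}(\chi/2d)^{|\xi|}.$$
Lemma 2 gives $\chi\rho(W\setminus Z)\le e^{-\varepsilon/2}$. Hence the paths between two given sites with interior in $W\setminus Z$ have total weight at most $C/\varepsilon$, when each step has weight $\chi/2d$. Cutting $\xi$ at its visits to $Z$, we obtain
$$\sum_{\xi\in\mathcal P}(\chi/2d)^{|\xi|}\le(\sqrt h+1)^{\sqrt h}(C/\varepsilon)^{\sqrt h+1}\le e^h.$$

Substitute in (4.2) and sum over the at most $Cr^d$ exit sites. The result is at most $Cr^d\exp(h^{5/2}+h-\varepsilon h^3)$, which tends to zero. ∎

Assume $0\in\mathcal C$ and consider the function
$$\psi(x)=u(x)e^{-(1-\delta)D(0,x)},\qquad x\in\mathcal C.$$
By Theorem A it vanishes at infinity. At a safe site, (4.1), Proposition 3 and the triangle inequality give $\psi(x)\le\frac12\max\psi$. Thus the maximum is attained at an unsafe site, and
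$$-\log u(0)\ge(1-\delta)\min\{D(0,x):x\in\mathcal C\text{ is unsafe}\}.\tag{4.3}$$

Suppose $\mathcal G$ occurs and $x\in\mathcal C\cap B^*$ is unsafe. By (G2), $m\rho(\mathcal C\cap B(x,r))>1-w$. Lemma 2 provides a deep site in $B(x,r)$, which lies in $\Gamma$ by (G1). The leader $z$ of its group satisfies $W_z\supseteq\mathcal C\cap B(x,r)$. By (C2) and (C3), $z$ is a source. Hence $\alpha(x)\ge R-Cr$.

For $x\notin B^*$, the same inequality follows from (G3). Since $r=o(R)$, Theorem A and (4.3) show that, for $\mathbb P_0$-a.e. $\omega$ and all $\varepsilon<\varepsilon_0(\omega)$,
$$-\log P^\omega(S)\ge(1-2\delta)R\quad\text{whenever }\mathcal G\text{ occurs}.\tag{4.4}$$

For the averaged bound, fix any $\sigma'>1$. If $0$ is not $\sigma'$-deep, then
$$u(0)\le(mQ)^\ell u(0)\le|B_\ell|^{1/2}e^{-(\sigma'-1)\varepsilon\ell},$$
which is smaller than any power of $1/L$. Using Lemma 3(i) and letting $\sigma'\downarrow1$, we get
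$$\mathbb E_0[P^\omega(S)]\le L^{-d+o(1)}.\tag{4.5}$$

### 4.2. Small populations

Now let $m=2$, so that $f(z)=2z-z^2$. Given a large $n$, define $v_j=\Phi^j(e^{-an}u)$. By concavity, $v_j$ is nondecreasing in $j$, and $v_j\le u$.

We have $u_n(0)-v_n(0)\ge u_n(0)-u(0)=P^\omega(n<T<\infty)$. By (2.1) we also have
$$u_n(0)-v_n(0)\ge E^\omega\big[(1-e^{-an})^{N_n};\,N_n\ge1\big]\ge\tfrac14P^\omega(1\le N_n\le e^{an}).$$
So, for both meanings of $\Delta_n$,
$$\Delta_n\le4\big(u_n(0)-v_n(0)\big).\tag{4.6}$$

**Part 1: Initial growth.** Fix $\tau\in(a/b,1)$, and put $j_0=\lfloor\tau n\rfloor$ and $v=v_{j_0}$.

**Lemma 7.** *There is $c_0>0$ such that, for large $n$ and every $x\in\mathcal C$ with $t(x)\le\sqrt n$:*

*(i) $v(x)\ge c_0(2d)^{-t(x)}$;*

*(ii) $v(x)\ge c_0$ if $x$ lies in a connected vacant set $A$ with $|A|\le20$ and $2\rho(A)>1$.*

*Proof.* Let $A$ be a finite connected vacant set with $2\rho(A)>e^{b'}>1$, and let $\phi$ be its Perron vector with maximum $1$. There is $\eta>0$ such that $\Phi(z\phi)\ge e^{b'}z\phi$ for $0\le z\le\eta$. Therefore
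$$v_j\ge z\phi\quad\Longrightarrow\quad v_{j+i}\ge\min(ze^{b'i},\eta)\,\phi.\tag{4.7}$$
Also, $v_{j+1}(x)\ge v_j(y)/(2d)$ for vacant neighbors $x,y$.

On the box around an oasis, Lemma 1 gives $v_0\ge ce^{-an}\phi$. By (4.7), $v_j\ge c$ at all oases once $j\ge an/b+C$. After $\sqrt n$ further steps we obtain (i).

For (ii), another $20$ steps give $v_j\ge e^{-C\sqrt n}$ on $A$. Then (4.7) raises this to a constant in $C\sqrt n$ steps. The constants are uniform because there are finitely many shapes $A$. The total time used is less than $j_0$. ∎

**Part 2: Linearization.** Define $\mathsf M(x,y)=Q(x,y)\big(2-u(y)-v(y)\big)$. For $j\ge j_0$,
$$u_{j+1}-v_{j+1}=Q\big[(2-u_j-v_j)(u_j-v_j)\big]\le\mathsf M(u_j-v_j).\tag{4.8}$$
We have $\mathsf Mu=u-Q[uv]$. Moreover, $u(y)\ge u(x)/(2d)$ for vacant neighbors $x,y$, and $v\le\Phi v\le2Qv$. It follows that
$$\mathsf Mu\le\Big(1-\frac v{4d}\Big)u.\tag{4.9}$$

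**Part 3: Dimensions $d\ge3$.** By (4.9), the kernel $\mathsf M(x,y)u(y)/u(x)$ defines a Markov chain on $\mathcal C$ that is killed at $x$ with probability at least $v(x)/(4d)$.

Suppose that $v\ge\mu$ on $\mathcal C\cap B_{r+1}$, and that the event of Lemma 5(ii) occurs. Iterate (4.8) for $n-j_0$ steps, stopping when the chain leaves $B_r$. On $\mathcal C\cap B_{r+1}$ we have $(u_j-v_j)/u\le1/\mu$. The chain survives all steps inside $B_r$ with probability at most $e^{-c\mu n}$. By Lemma 7(i), it leaves $B_r$ alive with probability at most $e^{-cr}$. Hence
$$\Delta_n\le\frac4\mu\big(e^{-c\mu n}+e^{-cr}\big).\tag{4.10}$$

By Lemma 5 and the Borel–Cantelli lemma, a.s. for all large $r$ the event of Lemma 5(ii) occurs and $t(x)\le C\log r$ on $\mathcal C\cap B_{r+1}$. For $r\le n$ we may then take $\mu=r^{-C_1}$ with a deterministic $C_1$. Choosing $r=\lfloor n^{1/(C_1+1)}\rfloor$ proves the quenched upper bound.

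For the averaged bound, take $r=\lfloor\log^2n\rfloor$. By Lemmas 5 and 7, the hypotheses of (4.10) hold with $\mu=n^{-1/2}$ outside an event of probability at most $n^{-c}$. Thus $\mathbb E_0\Delta_n\le n^{-c'}$ for some $c'>0$.

**Part 4: Dimension two.** Suppose that $t(x)\le t$ on $U=\mathcal C\cap B_n$, where $1\le t\le\sqrt n$. Put $A=\{x\in U:v(x)<c_0\}$. We claim that
$$2\rho(A)\le1-c/t^2.\tag{4.11}$$

We use Smith's classification [21]. A finite connected graph either is a Dynkin diagram of type $A$, $D$ or $E$, or contains an extended Dynkin diagram as a subgraph. The extended diagrams have adjacency spectral radius $2$. Apart from three small trees, they are the cycles and the paths with two leaves attached at each end, including the star with four leaves. A Dynkin diagram with $j$ vertices has spectral radius at most $2\cos(\pi/\max(2j,30))$.

A connected graph that properly contains an extended diagram has spectral radius greater than $2$. An example is the tree $Y$ with three arms of lengths $1$, $2$ and $6$. By Lemma 7(ii), no connected vacant subgraph with at most $20$ vertices and spectral radius greater than $2$ meets $A$.

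Suppose that $A$ contains an extended diagram. Since $\mathcal C$ is infinite, this diagram has a vacant neighbor outside itself. Add that neighbor. If the diagram has at most $19$ vertices, we have a forbidden subgraph. Otherwise the enlarged graph contains either $Y$ or a star with four arms, one of which has length two. Both are forbidden. Hence every component of $A$ is a Dynkin diagram.

A component with $j>20$ vertices contains a path with $j-1$ vertices. A vertex of this path at distance at least two from both ends has no third vacant neighbor, since that would create $Y$. So the middle vertex is at distance at least $j/2-4$ from every oasis, and $j\le2t+20$. This proves (4.11).

Let $q_*=1-(u+v)/2$, which lies in $(0,1]$. Define
$$\mathsf S=2\sqrt{q_*}\,Q_U\sqrt{q_*},\qquad\mathcal E(\psi)=\langle\psi,(1-\mathsf S)\psi\rangle.$$
By (4.9), the positive function $\psi_0=\sqrt{q_*}\,u$ satisfies $\mathsf S\psi_0\le(1-v/8)\psi_0$ on $U$. The Schur test gives
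$$\frac18\sum_Uv\psi^2\le\mathcal E(\psi)\le3\|\psi\|^2.$$
Therefore $\|\psi1_{U\setminus A}\|^2\le C\mathcal E(\psi)$. By (4.11),
$$ct^{-2}\|\psi1_A\|^2\le\mathcal E(\psi1_A)\le2\mathcal E(\psi)+2\mathcal E(\psi1_{U\setminus A})\le C\mathcal E(\psi).$$
Since $\mathsf S$ has nonnegative entries, these bounds imply $\|\mathsf S\|\le1-c/t^2$.

Paths of length at most $n$ from the origin stay in $B_n$. Thus (4.6) and (4.8) give
$$\Delta_n\le4\,\mathsf M^{n-j_0}1(0)\le C|U|^{1/2}\|\mathsf S\|^{n-j_0-1}\le Cn\,e^{-cn/t^2}.$$
By Lemma 5(i), we may a.s. take $t=C\log n$ for all large $n$. We may also take $t=n^{1/3}$ outside an event of probability at most $Cn^2e^{-cn^{1/3}}$. This proves both upper bounds for $d=2$. ∎

## 5. Proof of the lower bounds

### 5.1. Reaching the nearest source

Return to the setting of Section 3.1, and assume that $0\in\mathcal C$ and $\mathcal G$ occurs. The source $z$ with $\alpha(z)=R$ is clean, so $m\rho(W_z)>1+w$. Lemma 1 provides $y\in W_z$ with $u(y)\ge w/2$. By (2.2),
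$$-\log u(0)\le D(0,y)+h^2+1.$$
Here $\alpha(y)\le R+Cr$ and $r+h^2=o(R)$. Combining Theorem A with (4.4), for $\mathbb P_0$-a.e. $\omega$ and all $\varepsilon<\varepsilon_0(\omega)$ we have
$$(1-2\delta)R\le-\log P^\omega(S)\le(1+\delta)R\quad\text{whenever }\mathcal G\text{ occurs}.\tag{5.1}$$

*Proof of Theorem 1.* Part (i) follows from (5.1) and Proposition 2, by letting $\varepsilon\to0$ and then $\delta\to0$.

For (ii), take $\varepsilon=1/j$ with $j\in\mathbb N$. The bounds $\mathbb P_0(\mathcal G^c)\le L^{-c}$ are summable along this sequence. By (5.1) and (G3), all limit points along it of
$$\frac{\log\log(1/P^\omega(S))}{\log L}$$
a.s. lie in $[1-2\beta,1+\beta]$. Let $\beta\to0$. Monotonicity of $P^\omega(S)$ in $m$ extends the convergence to all $\varepsilon\downarrow0$, and $\varepsilon\sim m-1$.

For (iii), the asymptotics of $I(m)$ are in Proposition 1. On the event of Lemma 3(ii), Lemma 1 and (2.2) give
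$$u(0)\ge c\varepsilon\,e^{-C\varepsilon^{-1/2}}=L^{-o(1)}.$$
Letting $\kappa\downarrow1$ yields $\mathbb E_0[P^\omega(S)]\ge L^{-d-o(1)}$, which matches (4.5). ∎

### 5.2. Lingering in a critical tube

Let $m=2$, and put $q=1-u$ and $e_n=u_n-u$. Thus $e_n(x)=P_x^\omega(n<T<\infty)$ is nonincreasing in $n$, and
$$e_0=q,\qquad e_{n+1}=Q[(2q-e_n)e_n]\ge Q[q\,e_n].\tag{5.2}$$
In particular, along any vacant path $x_0,\dots,x_j$,
$$e_n(x_0)\ge e_{n+j}(x_0)\ge e_n(x_j)\prod_{i=1}^j\frac{q(x_i)}{2d}.\tag{5.3}$$

**Lemma 8.** *If there is an $s$-tube at $0$, then for all $x\in A_s$ and $n\ge0$,*
$$e_n(x)\ge\frac{e^{-Cs-Cn\mu_s}}{n+1}.$$

*Proof.* Write $\mu=\mu_s$, which is at most $1/2$ for large $s$. Let $\phi$ be the Perron vector of $A_s$ with maximum $1$. Define
$$\zeta_0=1,\qquad\zeta_{n+1}=(1-\mu)^2\zeta_n(1-\zeta_n/2).$$
The map $z\mapsto(2q-z)z$ is increasing on $[0,q]$. Lemma 6 and (5.2) therefore give $e_n\ge(1-\mu)\zeta_n\phi$ by induction. A second induction gives $\zeta_n\ge(1-\mu)^{2n}/(n+1)$.

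Finally, apply (5.3) to a path in $A_s$ from $x$ to a maximum of $\phi$. Such a path has length at most $Cs$, and $q\ge1/2$ along it. ∎

**Part 1: Late extinction, averaged.** By (3.4) and Lemma 8,
$$\mathbb E_0[e_n(0)]\ge\frac{e^{-Cs-Cn\mu_s}}{n+1}.$$
Choose $s$ even, with $s=n^{1/3}+O(1)$ if $d=2$ and $s=4\log_2n+O(1)$ if $d\ge3$. This gives the two averaged lower bounds.

**Part 2: Late extinction, quenched.** Put $r=\lfloor\sqrt n\rfloor$ and $s=2\lfloor c_1\log r\rfloor$. Choose $c_1>0$ so small that the bound in (3.4) is at least $r^{-1/2}$.

The box $B_r$ contains at least $r$ disjoint boxes of radius $\lceil\log^2r\rceil$. Independently, with probability at least $r^{-1/2}$, each has an $s$-tube at its center that is joined to its boundary by a vacant path. By the Borel–Cantelli lemma, (P1) and (P2), a.s. for all large $n$ one of these tubes lies in $\mathcal C$, with its center at distance at most $Cr$ from $0$ in $\mathcal C$.

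We also need a lower bound for $q$ along the path to this tube. If $x$ is adjacent to a trap, then $q(x)\ge1/(2d)$. For vacant neighbors $x,y$, we have $q(x)\ge q(y)^2/(2d)$. Hence $q(x)\ge(2d)^{-2^j}$ if there is a trap within $\ell^1$ distance $j$ of $x$.

Almost surely, for large $r$, every site of $B_{Cr}$ has a trap within $\ell^1$ distance $C'(\log r)^{1/d}$. Since $d\ge2$, this gives $q\ge\exp(-r^{o(1)})$ on $\mathcal C\cap B_{Cr}$. Now (5.3) and Lemma 8 yield
$$e_n(0)\ge\exp\big(-n^{1/2+o(1)}-Cn\mu_s\big).$$
Here $\mu_s\le C/\log^2n$ if $d=2$, and $\mu_s\le n^{-c}$ if $d\ge3$. This proves the quenched lower bounds for late extinction.

**Part 3: Small surviving populations.** Let $u_*=\min_{\mathcal C\cap B_n}u$, and define $\mathsf M_0(x,y)=2Q(x,y)q(y)$. Then $\mathsf M_0u=u-Q[u^2]\le u$.

Insert $\psi=1-zq$ in (2.1) and differentiate at $z=1$. This gives
$$E^\omega[N_n;\,T<\infty]=\mathsf M_0^nq(0)\le\frac{\mathsf M_0^nu(0)}{u_*}\le\frac1{u_*}.$$
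By Markov's inequality,
$$P^\omega(1\le N_n\le e^{an})\ge e_n(0)-e^{-an}/u_*.$$
Any nonempty population at time $n$ survives with probability at least $u_*$. Therefore
$$P^\omega\big(S\cap\{N_n\le e^{an}\}\big)\ge u_*e_n(0)-e^{-an}.\tag{5.4}$$

By (3.3) and Lemma 5(i), a.s. $u_*\ge n^{-C}$ for all large $n$. So (5.4) transfers the quenched bounds of Part 2.

For the averaged bounds, take $s$ as in Part 1, and note that $s\ge\log n$. Choose $C_2$ large. By Lemma 5(i), the probability that $t(x)>C_2s$ somewhere in $\mathcal C\cap B_n$ is less than half the lower bound in (3.4). Thus, with probability at least $e^{-Cs}$, the origin lies in $\mathcal C$, there is an $s$-tube at $0$, and $u_*\ge e^{-Cs}$. On this event, Lemma 8 and (5.4) give the bounds of Part 1 with larger constants. This completes the proof of Theorem 2. ∎
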